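\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Th}{\mathbb{T}\mathrm{h}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Cok}{\mathrm{Coker}}
\newcommand{\IM}{\mathrm{Im}}
\newcommand{\hker}{\backslash\!\!\backslash}
\newcommand{\hcok}{/\!\!/}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Homology of the stable spin mapping class group]{A short
calculation of the mod $2$ homology of the stable spin mapping class
group}
\author{Claude}
\date{Autonomous unpublished manuscript}

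\begin{abstract}
  We give a simpler proof of Galatius's calculation of the stable mod
  $2$ homology of spin mapping class groups.  The main exact sequence
  of Hopf algebras, and its quotient term, come from a chain of
  inclusions that begins and ends with the same algebra of squares.
  This part uses no spectral sequence.  The kernel term is then read
  off from one collapse statement for the Eilenberg--Moore spectral
  sequence.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The purpose of this paper is to simplify the calculation, due to
Galatius \cite{G2}, of the mod $2$ homology of spin mapping class groups
in the stable range.  We begin with the space whose homology is to be
calculated.

Let $U$ be the canonical plane bundle over $B\Spin(2)=\CP^\infty$, let
$\Th(-U)$ be the Thom spectrum of its inverse, and put
$T=\Omega^\infty\Th(-U)$.  Each component of the moduli space of spin
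surfaces of genus $g\geq2$ is a classifying space for a spin mapping
class group.  The Pontryagin--Thom construction maps it to a component of
$T$, and this map is an isomorphism on $H_k(-;\Z)$ when
$g\geq 2k^2+6k-2$.  This statement combines the stability theorems of
\cite{Harer} and \cite{Bauer} with the spin version of the Madsen--Weiss
theorem \cite{MW}.  The spin version was established in the second part of
\cite{G2} and is now a special case of the general theory in \cite{GMTW}
and \cite{GRW}.  See \cite{RW2} for the statement with a linear range.
We quote this identification and do not claim to simplify it.  Our
subject is the calculation of $H_*(T)$, which we carry out in full.

Homology and cohomology have coefficients in $\F_2$.  A subscript $0$
denotes the base point component, and $Q=\Omega^\infty\Sigma^\infty$.  Put
\[
  X=Q(\RP^\infty_+),\qquad C'=Q\Sigma(\CP^\infty_+),\qquad
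  C=\Omega C'=Q(\CP^\infty_+).
\]
In Section~\ref{sec:cof} we recall an infinite loop map
$\partial\colon C'\to X$ and a fibration sequence
\begin{equation}\label{eq:fib}
  \Omega^2X\xrightarrow{\ j\ }T\xrightarrow{\ \omega\ }C
  \xrightarrow{\ \Omega\partial\ }\Omega X .
\end{equation}
(Our $\omega$ is called $\Omega\omega$ in \cite{G2}.)  The Hopf algebra
kernel and cokernel of a map $f\colon H\to H'$ are written $H\hker f$ and
$H'\hcok f$.

\begin{thm}\label{thm:exact}
  There are short exact sequences of Hopf algebras
  \begin{gather}
    H_*(T)\hker\omega_*\hookrightarrow H_*(T)
    \overset{\omega_*}{\twoheadrightarrow}H_*(C)\hker\Omega\partial_*,
    \label{eq:ses}\\
    H^*(C_0)\hcok\Omega\partial^*\overset{\omega^*}{\hookrightarrow}
    H^*(T_0)\twoheadrightarrow H^*(T_0)\hcok\omega^*.\label{eq:dual}
  \end{gather}
\end{thm}

The quotient in \eqref{eq:ses} is described using the Frobenius map
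$\xi(x)=x^2$ and the Dyer--Lashof operations $Q^I$.  The $S^2$-bundle
$\pi\colon B\Spin(2)\to B\Spin(3)$ has vertical tangent bundle $U$, so its
Pontryagin--Thom map extends to an infinite loop map
$\beta\colon Q(B\Spin(3)_+)\to T$.  Let $a_i\in H_{2i}(\CP^\infty)$,
$b_i\in H_{4i}(B\Spin(3))$ and $e_i\in H_i(\RP^\infty)$ be the non-zero
classes.

\begin{thm}\label{thm:quot}\
  \begin{enumerate}[(i)]
  \item $H_*(C)\hker\Omega\partial_*=\xi H_*(C)$.  This algebra is
    polynomial, with the degree zero generator $a_0^2$ inverted.  The
    algebra $H^*(C_0)\hcok\Omega\partial^*$ is polynomial.
  \item The map $(\omega\beta)_*$ sends $Q^{2I}b_i$ to $(Q^Ia_i)^2$, and
    its image is $\xi H_*(C)$.
  \item As an algebra,
    $H_*(T)\cong\bigl(H_*(T)\hker\omega_*\bigr)\otimes\xi H_*(C)$.
  \end{enumerate}
\end{thm}

The kernel in \eqref{eq:ses} is described in terms of $\Omega^2X$.  We
write $PH$ and $QH$ for the primitives and indecomposables of a Hopf
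algebra, $\sigma^*$ and $\sigma_*$ for suspension, and $s^{-1}$ for the
downward shift in degree.  For $x$ of degree $k$, put
$\Sq_ix=\Sq^{k-i}x$.  If $V$ is a graded vector space with a linear map
$\xi$ that doubles degrees, let $A(V,\xi)$ be the symmetric algebra on $V$
modulo the relations $v^2=\xi v$.  It is a Hopf algebra in which the
elements of $V$ are primitive.  Below, $\Cok(\Sq_1)$ is the cokernel of
$\Sq_1$ on $QH^*(X_0)$, and $\Cok(\Sq_2)$ is the cokernel of $\Sq_2$ on
$\Cok(\Sq_1)$.

\begin{thm}\label{thm:loop1}
  Suspension induces isomorphisms
  \begin{gather*}
    QH^*(X_0)\cong PH^*(\Omega X),\qquad \Cok(\Sq_1)\cong QH^*(\Omega X),\\
    A(s^{-1}QH^*(X_0),s^{-1}\Sq_1)\cong H^*(\Omega X).
  \end{gather*}
  The Hopf algebra $H^*(\Omega_0X)$ is polynomial on primitive generators.
\end{thm}

\begin{thm}\label{thm:loop2}
  Suspension and double suspension induce isomorphisms
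  \begin{gather*}
    QH^*(\Omega_0X)\cong PH^*(\Omega^2X),\qquad
    \Cok(\Sq_2)\cong QH^*(\Omega^2X),\\
    A(s^{-2}\Cok(\Sq_1),s^{-2}\Sq_2)\cong H^*(\Omega^2X).
  \end{gather*}
  The Hopf algebra $H^*(\Omega^2_0X)$ is primitively generated, and it is
  not polynomial.
\end{thm}

\begin{thm}\label{thm:ker}\
  \begin{enumerate}[(i)]
  \item $H_*(T)\hker\omega_*$ is the image of
    $j_*\colon H_*(\Omega^2X)\to H_*(T)$.  It is an exterior algebra.
  \item $j^*$ embeds $H^*(T_0)\hcok\omega^*$ in $H^*(\Omega_0^2X)$ as a
    primitively generated Hopf subalgebra.
  \item This subalgebra is generated by the double suspension of
    \[
      \Ker\bigl(Q\partial^*\colon QH^*(X_0)\to QH^*(C')\bigr).
    \]
  \end{enumerate}
\end{thm}

\begin{cor}\label{cor:detect}
  The map $j+\beta\colon\Omega^2X\times Q(B\Spin(3)_+)\to T$ is surjective
  in homology, and hence injective in cohomology.
\end{cor}

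\subsection{Earlier work}

The statements above are Theorems 1.2, 1.3, 1.5--1.7 and Corollary 1.8 of
\cite{G2}, whose proof is the only one we know.  That proof follows the
oriented case \cite{G1}.  It applies the Nishida relations to a basis of
$PH_*(X)$ to find $H^*(\Omega X)$, and deduces Theorem~\ref{thm:exact} from
the Eilenberg--Moore spectral sequence of \eqref{eq:fib}.  For
Theorem~\ref{thm:quot} it also uses the formula for $\partial_*$ from
\cite{MMM}.  For Theorem~\ref{thm:ker} it uses the derived functor of
primitives and a comparison of two spectral sequences.

Here Theorems~\ref{thm:exact} and~\ref{thm:quot} are proved first and
together, by showing that
\begin{equation}\label{eq:chain}
  \xi H_*(C)\subseteq\IM(\omega\beta)_*\subseteq\IM\,\omega_*
  \subseteq H_*(C)\hker\Omega\partial_*\subseteq\xi H_*(C).
\end{equation}
The last inclusion needs no knowledge of $H_*(\Omega X)$.  It follows from
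the fact that $\Th(-U)$ has homology only in even degrees.  In the proofs
of the remaining theorems, the identity $\Sq^1\Sq^{2k}=\Sq^{2k+1}$ replaces
the calculation with the Nishida relations.  A suitable choice of
polynomial generators for $H^*(\Omega_0X)$ replaces the derived functor and
the comparison.

Several ingredients are borrowed, and we include their proofs.  The
fibration \eqref{eq:fib}, the map $\beta$ and the transfer calculation of
Lemma~\ref{lem:transfer} are from \cite{G2}.  Lemma~\ref{lem:odd} is a weak
form of the known description of primitives used there.  The collapse
argument of Section~\ref{sec:ss} is classical \cite{Smith}, and a form of
Corollary~\ref{cor:loop} appears in \cite{G1} and \cite{G2}.  Like
Randal-Williams \cite{RW1}, we handle fundamental groups with Dwyer's
convergence theorem.

\section{Recollections}\label{sec:rec}

This section lists the standard facts that we use.  All Hopf algebras are
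commutative and cocommutative.  For connected Hopf algebras of finite type
over $\F_2$ we have the following from \cite{MM}.
\begin{enumerate}[(H1)]
\item If $K\subseteq H$ is a Hopf subalgebra, then $K$ is the kernel of
  $H\to H\hcok K$.  Any homogeneous lift of a basis of $H\hcok K$ is a
  basis of $H$ over $K$.
\item A non-trivial $H$ has a non-zero primitive element.  Thus a map that
  is injective on primitives is injective.
\item A decomposable primitive is a square, and $PH\to QH$ is an
  isomorphism in odd degrees.
\item $H$ is polynomial if and only if $\xi\colon H\to H$ is injective.
\end{enumerate}
All our infinite loop spaces $Y$ have finitely generated homotopy groups.
There is a natural decomposition of Hopf algebras
$H_*(Y)=\F_2[\pi_0Y]\otimes H_*(Y_0)$, so kernels and images can be computed
one factor at a time.  The space $QH_*(Y)$ is $\pi_0Y\otimes\F_2$ in degree
zero and $QH_*(Y_0)$ in positive degrees.

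The operations $Q^s$ on $H_*(Y)$ commute with infinite loop maps and with
suspension \cite[Part I]{CLM}.  We have $Q^sx=0$ for $s<\deg x$ and
$Q^sx=x^2$ for $s=\deg x$.  There are Cartan formulas for the product and
for the coproduct $\psi$, so the operations act on $QH_*(Y)$ and on
$PH_*(Y_0)$.  The Adem relations express any $Q^I$ as a sum of admissible
monomials of the same length.

Let $W$ be $Z_+$ or $\Sigma Z_+$, with $Z$ connected.  Then $H_*(QW)$ is
polynomial on the classes
\begin{equation}\label{eq:basis}
  Q^Iw,\qquad w\text{ in a basis of }\tilde H_*(W),\quad
  I\text{ admissible of excess }e(I)>\deg w,
\end{equation}
with the degree zero generator $[1]$ inverted when $W=Z_+$.  In that case
$H_*(Q_0W)$ is polynomial on translates of the remaining generators.  The
classes \eqref{eq:basis} form a basis of $QH_*(QW)$, where $[1]$ is read as
$[1]-[0]$.  An admissible $Q^Iw$ with $e(I)\leq\deg w$ is zero or a square.
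The primitives of $H_*(Q\Sigma Z_+)$ have as a basis the $2^n$-th powers of
the generators, $n\geq0$, so that
\begin{equation}\label{eq:susp}
  \sigma_*\colon QH_*(C)\to PH_*(C')\quad\text{is an isomorphism.}
\end{equation}

Let $\lambda\colon H_{2n}(Y)\to H_n(Y)$ be dual to the cup square, and put
$\lambda=0$ in odd degrees.  It is multiplicative and kills primitives of
positive degree.  It is characterised by the congruence
$\psi x\equiv\lambda x\otimes\lambda x$ modulo sums of elements
$y\otimes z+z\otimes y$.  The Cartan formula for $\psi$ therefore gives
\begin{equation}\label{eq:lambda}
  \lambda Q^{2s}=Q^s\lambda,\qquad\lambda Q^{2s+1}=0.
\end{equation}

\begin{lem}\label{lem:poly}
  The algebras $H^*(X_0)$ and $H^*(C_0)$ are polynomial.  The kernel of
  $\lambda$ on $QH_*(X)$ is spanned by the basis elements $Q^Ie_r$ for
  which $(I,r)$ has an odd entry.
\end{lem}

\begin{proof}
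  We have $\lambda e_{2r}=e_r$ and $\lambda e_{2r+1}=0$.  By
  \eqref{eq:lambda}, $\lambda$ kills the basis elements with an odd entry
  and maps the others bijectively onto the basis, by
  $Q^{2I}e_{2r}\mapsto Q^Ie_r$.  Being multiplicative, $\lambda$ is then
  surjective on $H_*(X_0)$.  Dually $\xi$ is injective on $H^*(X_0)$, and
  (H4) applies.  The argument for $C_0$ is the same, with $a_r$ in place of
  $e_r$.
\end{proof}

\section{A cofibration sequence}\label{sec:cof}

The sphere bundle of $U$ is $S(U)=B\{\pm1\}=\RP^\infty$, and the pullback of
$U$ to it is trivial.  Twisting the cofibration
$S(U)_+\to\CP^\infty_+\to\mathrm{Th}(U)$ by $-U$ therefore gives a
cofibration sequence of spectra
\[
  \Sigma^{-2}\Sigma^\infty\RP^\infty_+\to\Th(-U)\to\Sigma^\infty\CP^\infty_+ .
\]
Continued to the right, it contains the segment
\begin{equation}\label{eq:cof}
  \Sigma^{\infty}\Sigma\CP^\infty_+\xrightarrow{\ \partial\ }
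  \Sigma^\infty\RP^\infty_+\to\Sigma^2\Th(-U).
\end{equation}
Passing to infinite loop spaces defines $\partial\colon C'\to X$ and the
sequence \eqref{eq:fib}.

\begin{prop}\label{prop:inj}
  The map $Q(\Omega\partial_*)\colon QH_*(C)\to QH_*(\Omega X)$ is
  injective.
\end{prop}

\begin{proof}
  Let $\bar a_r\in H_{2r+1}(\Sigma\CP^\infty_+)$ be the suspension of $a_r$.
  By the Thom isomorphism, the last term of \eqref{eq:cof} has no homology
  in odd degrees.  So in the homology of spectra, $\partial$ sends
  $\bar a_r$ to $e_{2r+1}$.

  Let $L_k\subseteq QH_*(X)$ be spanned by the basis elements $Q^Ie_r$ with
  $I$ of length $l(I)\geq k$.  By the Adem relations,
  $Q^sL_k\subseteq L_{k+1}$.  Stabilisation identifies $QH_*(X)/L_1$ with
  the homology of the spectrum $\Sigma^\infty\RP^\infty_+$.  Hence
  $\partial_*\bar a_r\equiv e_{2r+1}$ modulo $L_1$, and
  \[
    \partial_*(Q^I\bar a_r)\equiv Q^Ie_{2r+1}\pmod{L_{l(I)+1}}.
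  \]
  As $Q^I\bar a_r$ runs through the generators of $H_*(C')$, the right hand
  sides are distinct basis elements.  The images of the generators are
  therefore linearly independent in $QH_*(X_0)$.  So they are part of a set
  of polynomial generators of $H_*(X_0)$, and
  $\partial_*\colon H_*(C')\to H_*(X_0)$ is injective.  The proposition now
  follows from \eqref{eq:susp}, since
  $\sigma_*\circ\Omega\partial_*=\partial_*\circ\sigma_*$.
\end{proof}

\section{Proof of Theorems \ref{thm:exact} and \ref{thm:quot}}

The two lemmas of this section supply the outer inclusions in
\eqref{eq:chain}.

\begin{lem}\label{lem:squares}
  If $f\colon Y\to Y'$ is an infinite loop map and $Qf_*$ is injective, then
  $H_*(Y)\hker f_*\subseteq\xi H_*(Y)$.
\end{lem}

\begin{proof}
  In degree zero the hypothesis gives $\Ker(\pi_0f)\subseteq2\pi_0Y$.  It
  remains to treat $H=H_*(Y_0)$ and $K=H\hker f_*$.  By hypothesis, every
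  element of $K$ of positive degree is decomposable in $H$.  Let $\bar K$ be
  the image of $K$ in $\bar H=H\hcok\xi H$.  A primitive element of $\bar K$
  is decomposable in $\bar H$, hence a square by (H3), hence zero.  So
  $\bar K$ is trivial by (H2), and $K\subseteq\xi H$ by (H1).
\end{proof}

\begin{lem}\label{lem:transfer}
  We have $(\omega\beta)_*Q^{2I}b_i=(Q^Ia_i)^2$ for all $I$ and $i$.
\end{lem}

\begin{proof}
  By construction $\omega\beta$ is the Becker--Gottlieb transfer of $\pi$.
  Since $\pi_*a_{2i}=b_i$, we may pull the bundle back along $\pi$, where
  it becomes
  \[
    E\Spin(2)\times_{\Spin(2)}S^2\to B\Spin(2).
  \]
  The vector field that generates the rotation of $S^2$ is invariant and
  vanishes only at the two poles.  At each pole its derivative is a
  non-zero multiple of a quarter turn, so it is equivariantly homotopic to
  the identity through isomorphisms.  The Poincar\'e--Hopf formula for the
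  transfer \cite[Theorem 2.10]{BM} says that in this situation the transfer
  is the sum of the two sections given by the poles.  (In the definition of
  the transfer, deform the zero section of the vertical tangent bundle to a
  large multiple of the vector field.  Only neighbourhoods of the zeros then
  contribute.)

  Mapped back to the total space $B\Spin(2)$ of $\pi$, these sections are
  induced by the identity and the inversion of $\Spin(2)$.  Both act as the
  identity on mod $2$ homology.  Hence
  \[
    (\omega\beta)_*b_i=\sum_{m+n=2i}a_ma_n=a_i^2 .
  \]
  The general case follows from the Cartan formula, which gives
  $Q^{2s}(x^2)=(Q^sx)^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:exact} and \ref{thm:quot}]
  The algebra $\xi H_*(C)$ is polynomial on the squares $(Q^Ia_i)^2$ of the
  generators, with $a_0^2$ inverted.  Since $b_0$ is invertible,
  Lemma~\ref{lem:transfer} gives the first inclusion in \eqref{eq:chain}.
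  The second is obvious, and the third holds because
  $\Omega\partial\circ\omega$ is null.  The fourth is
  Proposition~\ref{prop:inj} together with Lemma~\ref{lem:squares}.  So all
  terms of \eqref{eq:chain} are equal.

  This proves the exactness of \eqref{eq:ses}, the equality in
  Theorem~\ref{thm:quot}(i), and Theorem~\ref{thm:quot}(ii).  Restricting to
  base point components and dualising gives \eqref{eq:dual}.  The map
  $\xi\colon H_*(C_0)\to\xi H_*(C_0)$ is an isomorphism of Hopf algebras that
  doubles degrees.  So $H^*(C_0)\hcok\Omega\partial^*$ is a regraded copy of
  $H^*(C_0)$, which is polynomial by Lemma~\ref{lem:poly}.

  Finally, the assignment
  \begin{equation}\label{eq:section}
    (Q^Ia_i)^2\mapsto\beta_*Q^{2I}b_i
  \end{equation}
  on generators defines a section of \eqref{eq:ses} as algebras.  It is the
  tensor product of a section on $\pi_0$ and a section on base point
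  components, so (H1) gives Theorem~\ref{thm:quot}(iii).
\end{proof}

\section{The spectral sequence}\label{sec:ss}

We now turn to the kernel of $\omega_*$.  This section contains our only use
of a spectral sequence.

Let $f\colon Y\to Z$ be a map of connected infinite loop spaces with homotopy
fibre $F$, and assume that $\pi_1Z$ is a finite $2$-group.  The
Eilenberg--Moore spectral sequence is a natural spectral sequence of algebras
\[
  E_2=\Tor_{H^*(Z)}(H^*(Y),\F_2)\ \Longrightarrow\ H^*(F),
\]
concentrated in the columns $0,-1,-2,\dots$.  It converges strongly if
$\pi_1Z$ acts nilpotently on each $H_n(F)$ \cite{Dwyer}, and every action of
a finite $2$-group on an $\F_2$-vector space is nilpotent.  The edge map on
column $0$ is induced by $F\to Y$.  When $Y$ is a point, $\sigma^*x$ is
represented by the class $s^{-1}x$ in column $-1$ \cite{Smith}.

\begin{prop}\label{prop:koszul}
  Suppose that $H^*(Z)$ is polynomial on classes $x_i$ and $y_k$, that
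  $f^*x_i=0$ for all $i$, and that $H^*(Y)$ is a free module over the
  subalgebra generated by the $y_k$.  Let $R$ be the quotient of $H^*(Y)$ by
  the ideal generated by the $f^*y_k$.  Then there are classes
  $u_i\in H^*(F)$, restricting to $\sigma^*x_i$ along $\Omega Z\to F$, whose
  square-free monomials form a basis of $H^*(F)$ over $R$.
\end{prop}

\begin{proof}
  The Koszul resolution gives $E_2=R\otimes E[s^{-1}x_i]$, where $E$ denotes
  an exterior algebra.  This is generated by the columns $0$ and $-1$, on
  which $d_r$ vanishes for $r\geq2$.  So $E_2=E_\infty$.  Choose $u_i$
  representing $s^{-1}x_i$.  The square-free monomials in the $u_i$ form an
  $R$-basis, because they do so in $E_\infty$.  By naturality with respect to
  the inclusion of the base point in $Y$, the restriction of $u_i$ to
  $\Omega Z$ differs from $\sigma^*x_i$ by a class of filtration zero.  Such a
  class is a constant, and we subtract it from $u_i$.
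\end{proof}

\begin{cor}\label{cor:loop}
  Let $Z$ be as above, with $H^*(Z)$ polynomial on classes $x_i$.  Then the
  square-free monomials in the $\sigma^*x_i$ form a basis of $H^*(\Omega Z)$,
  and $\sigma^*$ induces isomorphisms
  \begin{gather*}
    QH^*(Z)\cong PH^*(\Omega Z),\qquad
    QH^*(Z)/\Sq_1QH^*(Z)\cong QH^*(\Omega Z),\\
    A(s^{-1}QH^*(Z),s^{-1}\Sq_1)\cong H^*(\Omega Z).
  \end{gather*}
\end{cor}

\begin{proof}
  For the basis, take $Y$ to be a point in Proposition~\ref{prop:koszul}.
  The classes $u_i=\sigma^*x_i$ are primitive, so the monomials
  $u_S=\prod_{i\in S}u_i$ satisfy
  \begin{equation}\label{eq:coprod}
    \psi(u_S)=\sum_{S'\subseteq S}u_{S'}\otimes u_{S\setminus S'} .
  \end{equation}
  Hence the $u_i$ are a basis of the primitives, which is the first
  isomorphism.  Since $(\sigma^*x)^2=\sigma^*\Sq_1x$, the third map is
  defined.  It is an isomorphism because its source is spanned by square-free
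  monomials.  The second isomorphism follows, as $QA(V,\xi)=V/\xi V$.
\end{proof}

\section{Cohomology of $\Omega X$ and $\Omega^2X$}

In this section we prove Theorems~\ref{thm:loop1} and~\ref{thm:loop2}.  The
groups $\pi_nX=\pi_n^s\oplus\pi_n^s(\RP^\infty)$ are finite $2$-groups for
$n=1,2$.  By Lemma~\ref{lem:poly}, Corollary~\ref{cor:loop} applies to $X_0$.
To apply it to $\Omega_0X$ we must show that $H^*(\Omega_0X)$ is polynomial.

\begin{lem}\label{lem:odd}
  $PH_*(X_0)$ is generated by its elements of odd degree under sums and
  Dyer--Lashof operations.
\end{lem}

\begin{proof}
  We use induction on the degree.  Let $x$ be primitive, so that
  $\lambda x=0$.  By Lemma~\ref{lem:poly}, its class in $QH_*(X)$ is a sum of
  basis elements $Q^Ie_r$ in which $(I,r)$ has an odd entry.  Splitting
  $(I,r)$ just before its last odd entry, we write each of them as $Q^Jy$ with
  $y$ of odd degree.  By (H3) we may represent each $y$ by a primitive of
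  $H_*(X_0)$.  Then $x-\sum Q^Jy$ is a decomposable primitive, so it equals
  $z^2=Q^{\deg z}z$ for some $z$.  Since $H_*(X_0)$ is polynomial, $z$ is
  primitive, and the induction hypothesis applies to it.
\end{proof}

\begin{prop}\label{prop:reduced}
  The map $\xi$ is injective on $PH^*(\Omega X)$.
\end{prop}

\begin{proof}
  First consider an even degree $2k\geq0$.  By Corollary~\ref{cor:loop} and
  (H3), a non-zero element of $PH^{2k}(\Omega X)$ is $\sigma^*x$ for a non-zero
  primitive $x\in H^{2k+1}(X_0)$.  Its square is $\sigma^*\Sq^{2k}x$.  Now
  \[
    \Sq^1\Sq^{2k}x=x^2\neq0,
  \]
  so $\Sq^{2k}x$ is a non-zero primitive of odd degree.  It is therefore
  indecomposable, and its suspension is non-zero.

  Dually, the image of $\lambda$ on $QH_*(\Omega X)$ contains all elements of
  even degree.  This image is closed under Dyer--Lashof operations by
  \eqref{eq:lambda}.  By Corollary~\ref{cor:loop},
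  $\sigma_*\colon QH_*(\Omega X)\to PH_*(X_0)$ is an isomorphism, and it
  commutes with the operations.  So Lemma~\ref{lem:odd} says that the elements
  of even degree generate $QH_*(\Omega X)$.  Thus $\lambda$ is surjective on
  $QH_*(\Omega X)$, which is the dual of the claim.
\end{proof}

If $V$ is positively graded and $\xi\colon V\to V$ is injective and doubles
degrees, then $V$ is a free $\F_2[\xi]$-module.  Indeed, any homogeneous lift
of a basis of $V/\xi V$ is an $\F_2[\xi]$-basis.  In this case $A(V,\xi)$ is
the polynomial algebra on any homogeneous $\F_2[\xi]$-basis of $V$.

\begin{proof}[Proof of Theorem \ref{thm:loop1}]
  The isomorphisms are Corollary~\ref{cor:loop} for $Z=X_0$.  They give
  $H^*(\Omega_0X)=A(V,\xi)$ with $V=PH^*(\Omega_0X)$, and $V$ is free over
  $\F_2[\xi]$ by Proposition~\ref{prop:reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loop2}]
  The space $\Cok(\Sq_1)$ vanishes in degree $1$, where $\Sq_1$ is the
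  identity.  So Theorem~\ref{thm:loop1} identifies it with $QH^*(\Omega_0X)$,
  and $\Sq_2$ corresponds to $\Sq_1$ under this identification.
  Corollary~\ref{cor:loop} for $Z=\Omega_0X$ now gives the isomorphisms and
  primitive generation.

  The group $\pi_1(\Omega_0^2X)$ has $\pi_3^s=\Z/24$ as a summand, so it maps
  onto $\Z/4$.  Hence some non-zero $x\in H^1(\Omega^2_0X)$ lifts to $\Z/4$
  coefficients.  Then $x^2=\Sq^1x=0$, and the algebra is not polynomial.
\end{proof}

\section{Proof of Theorem \ref{thm:ker}}

We apply Proposition~\ref{prop:koszul} to
$f=\Omega\partial\colon C_0\to\Omega_0X$, whose fibre is
$T'=\omega^{-1}(C_0)$.  Let $V=PH^*(\Omega_0X)$, and let $N$ be the kernel of
$f^*\colon V\to H^*(C_0)$.

\begin{lem}\label{lem:gens}
  There are primitive polynomial generators $x_i$, $y_k$ of $H^*(\Omega_0X)$
  that satisfy the hypotheses of Proposition~\ref{prop:koszul}, with the $x_i$
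  forming an $\F_2[\xi]$-basis of $N$.
\end{lem}

\begin{proof}
  Squaring is injective on $N\subseteq H^*(\Omega_0X)$ and on
  $V/N\subseteq H^*(C_0)$, so both are free over $\F_2[\xi]$.  Let the $x_i$ be
  a homogeneous basis of $N$, and let the $y_k$ lift a homogeneous basis of
  $V/N$.  Together they are a basis of $V$, and hence polynomial generators of
  $H^*(\Omega_0X)$.  On the Hopf subalgebra generated by the $y_k$, the map
  $f^*$ is injective on primitives.  It is therefore injective by (H2), and
  $H^*(C_0)$ is free over this subalgebra by (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}]
  By Proposition~\ref{prop:koszul}, $H^*(T')$ is free over
  $R=\omega^*H^*(C_0)$ on square-free monomials $u_S$, where
  $j^*u_i=\sigma^*x_i$.  The map $j^*$ kills the positive degree part of $R$,
  because $\omega j$ is null.  The classes $j^*u_S$ are linearly independent by
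  Corollary~\ref{cor:loop}.  Hence $j^*$ induces an injection
  \begin{equation}\label{eq:inj}
    H^*(T')\hcok\omega^*\hookrightarrow H^*(\Omega^2X),
  \end{equation}
  whose image has the square-free monomials in the $\sigma^*x_i$ as a basis.
  Since $\sigma^*$ kills squares, the $\sigma^*x_i$ span $\sigma^*N$.  So the
  image is the subalgebra generated by $\sigma^*N$.

  Dualising \eqref{eq:inj} gives
  $\IM\,j_*=H_*(T')\hker\omega_*=H_*(T)\hker\omega_*$.  This algebra is
  exterior by \eqref{eq:coprod}, which proves (i).  Restricting \eqref{eq:inj}
  to base point components proves (ii).

  For (iii), note that $\sigma^*\colon QH^*(X_0)\to PH^*(\Omega X)$ is an
  isomorphism by Theorem~\ref{thm:loop1}.  By \eqref{eq:susp}, the suspension
  $QH^*(C')\to H^*(C_0)$ is injective in degrees at least $2$.  Since
  $f^*\sigma^*=\sigma^*\partial^*$, the suspension carries the part of
  $\Ker(Q\partial^*)$ in degrees at least $2$ onto $N$.  Classes of degree $1$
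  have zero double suspension.  Hence $\sigma^*N$ is the double suspension of
  $\Ker(Q\partial^*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:detect}]
  The image of $(j+\beta)_*$ is a subalgebra of $H_*(T)$.  It contains
  $H_*(T)\hker\omega_*$ by Theorem~\ref{thm:ker}(i), and it contains the image
  of the section \eqref{eq:section}.  These generate $H_*(T)$ by the proof of
  Theorem~\ref{thm:quot}(iii).
\end{proof}

\begin{thebibliography}{GMTW}

\bibitem[Ba]{Bauer} T.~Bauer, \emph{An infinite loop space structure on the
  nerve of spin bordism categories}, Q. J. Math. \textbf{55} (2004), 117--133.

\bibitem[BM]{BM} G.~Brumfiel and I.~Madsen, \emph{Evaluation of the transfer
  and the universal surgery classes}, Invent. Math. \textbf{32} (1976),
  133--169.

\bibitem[CLM]{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of
  iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

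\bibitem[D]{Dwyer} W.~G. Dwyer, \emph{Strong convergence of the
  Eilenberg--Moore spectral sequence}, Topology \textbf{13} (1974), 255--265.

\bibitem[G1]{G1} S.~Galatius, \emph{Mod $p$ homology of the stable mapping
  class group}, Topology \textbf{43} (2004), 1105--1132.

\bibitem[G2]{G2} S.~Galatius, \emph{Mod $2$ homology of the stable spin mapping
  class group}, Math. Ann. \textbf{334} (2006), 439--455.  Numbering as in
  arXiv:math/0505009.

\bibitem[GMTW]{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss,
  \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202}
  (2009), 195--239.

\bibitem[GRW]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Monoids of moduli
  spaces of manifolds}, Geom. Topol. \textbf{14} (2010), 1243--1302.

\bibitem[H]{Harer} J.~Harer, \emph{Stability of the homology of the moduli
  spaces of Riemann surfaces with spin structure}, Math. Ann. \textbf{287}
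  (1990), 323--334.

\bibitem[MW]{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of
  Riemann surfaces: Mumford's conjecture}, Ann. of Math. \textbf{165} (2007),
  843--941.

\bibitem[MMM]{MMM} B.~M. Mann, E.~Y. Miller and H.~R. Miller,
  \emph{$S^1$-equivariant function spaces and characteristic classes}, Trans.
  Amer. Math. Soc. \textbf{295} (1986), 233--256.

\bibitem[MM]{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf
  algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[RW1]{RW1} O.~Randal-Williams, \emph{The homology of the stable
  non-orientable mapping class group}, Algebr. Geom. Topol. \textbf{8} (2008),
  1811--1832.

\bibitem[RW2]{RW2} O.~Randal-Williams, \emph{Homology of the moduli spaces and
  mapping class groups of framed, $r$-Spin and Pin surfaces}, J. Topol.
  \textbf{7} (2014), 155--186.

\bibitem[S]{Smith} L.~Smith, \emph{Homological algebra and the
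  Eilenberg--Moore spectral sequence}, Trans. Amer. Math. Soc. \textbf{129}
  (1967), 58--93.

\end{thebibliography}

\end{document}
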